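\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{STEP #1.} \emph{#2}}

\begin{document}
\title{\textbf{Hyperelliptic Curves on $\PP^1\times\PP^1$:\\
Logarithmic Invariants and a Tropical Formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count the hyperelliptic curves of every genus and bidegree on
$\PP^1\times\PP^1$ through general points, some of which may be required to be
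conjugate in pairs. We show that the relation with the Gromov--Witten
invariants of Hilb$^2(\PP^1\times\PP^1)$ stated by Pontoni \cite{Po} fails, and
we replace it by a relation with logarithmic invariants. We give an explicit
tropical formula for all the numbers and decide exactly which of them vanish.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}

A hyperelliptic curve on a surface determines a rational curve in the Hilbert
scheme of two points. Graber \cite{Gr} counted hyperelliptic plane curves in this
way, and Wise \cite{Wi} recovered the count from the orbifold symmetric square.
Pontoni \cite{Po} treated $Q=\PP^1\times\PP^1$ and $\h=\mathrm{Hilb}^2(Q)$. Let
$E^l((d_1,d_2),g)$ count the hyperelliptic curves of bidegree $(d_1,d_2)$ and
genus $g$ through $k$ general points and $l$ general conjugate pairs, where
$k+3l=2d_1+2d_2+1$. Theorem 4.12 of \cite{Po} states that
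\begin{equation}\label{eq:old}
\langle T_{13}^l\,T_4^k\rangle_{(d_2,\,d_1,\,d_1+d_2-g-1)}
=\sum_{h\ge g}\binom{2h+2}{h-g}E^l((d_1,d_2),h).
\end{equation}
Here $T_{13}$ is the class of a point and $T_4$ that of the subschemes containing
a given point. The same paper computes the left side for $l\geq1$. The case
$l=0$, with point conditions only, is left open there.

In this paper we solve the enumerative problem for all $d_1,d_2,g,l$. Curves on
which a ruling factors through the hyperelliptic quotient form separate
families. We exclude them from $E^l$ and count them separately. The results are
the following.

(1) Formula \eqref{eq:old} is false, with or without this exclusion. Its left
side can be negative, and for $l=1$ it can be positive when there are no curves
at all (Proposition \ref{prop:counter}).

(2) Up to an explicit factor, $E^l$ is a single logarithmic Gromov--Witten
invariant of $\h$ relative to the complement of the open orbit of $Aut(Q)$
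(Proposition \ref{prop:log}).

(3) All the numbers, including those with $l=0$ and those for the excluded
families, are given by an explicit sum of tropical intersection numbers on a
space of metric trees (Theorem \ref{main}). This is our main result.

(4) $E^l((d_1,d_2),g)$ is nonzero if and only if $g<\min(d_1,d_2)$ and
$2-g\le l\le 2\min(d_1,d_2)+g$ (Theorem \ref{thm:positive}).

Genus zero logarithmic invariants are known to be determined algorithmically by
the absolute invariants of the strata \cite[Thm.~6.1]{BNR}; see also \cite{MR}.
That reduction passes through blowups and root stacks which depend on the
degree. Our formula uses no Gromov--Witten invariants as input. It rests on the
tropical intersection theory of \cite{AR,GKM,Ka,Gro}. We impose equations one
point at a time and subtract boundary terms, as Gathmann does in \cite{Ga}. The
function which measures these terms is a variant of Bhargava's generalized
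factorials \cite{Bh}. The argument for (2) is the usual one for logarithmically
homogeneous targets, compare \cite{CZ}.

Section one describes the families of hyperelliptic curves on $Q$. Section two
compares their degrees with the invariants of $\h$. In section three we define
the tropical functions, and section four contains the enumerative results and
their proofs.

\section{Hyperelliptic curves on $Q$}

\noindent\textbf{Notations and conventions:} the ground field is $\mathbb C$.
References to \cite{Po} follow the arXiv version. A hyperelliptic curve is a
smooth connected projective curve $C$ of genus $g\geq0$ with an involution
$\iota$ having rational quotient $\pi:C\to\PP^1$. A map $f=(x_1,x_2):C\to Q$ has
bidegree $(d_1,d_2)$ if $\deg x_\alpha=d_\alpha\ge1$. Its \emph{type} is
$$J=\{\alpha: x_\alpha\circ\iota\ne x_\alpha\}\subseteq\{1,2\}.$$
If $f$ is birational onto its image then $J\neq\emptyset$. We always assume
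$J\neq\emptyset$.

\subsection{The families}

\begin{lemma}\label{lem:dim}
Maps of type $J$ exist if and only if $d_\alpha\ge g+1$ for $\alpha\in J$ and
$d_\alpha$ is even for $\alpha\notin J$. They then form an irreducible family of
dimension
$$r_J=2g-1+\sum_{\alpha\in J}(2d_\alpha+1-g)+\sum_{\alpha\notin J}(d_\alpha+1),$$
whose general member is birational onto its image. In particular
$r_{\{1,2\}}=2d_1+2d_2+1$.
\end{lemma}
\begin{proof}
The stack of pairs $(C,\iota)$ is irreducible of dimension $2g-1$. Invariant
functions of even degree $d$ depend on $d+1$ parameters. A non-invariant function
of degree $d$ comes from a nonspecial line bundle \cite[Lemma 2.1]{Gr}, so
$d+1-g\ge2$. Conversely, for $d\geq g+1$ the pairs of sections of nonspecial line
bundles of degree $d$, up to a common scalar, form an irreducible variety of
dimension $2d+1-g$. Its general member is a non-invariant function whose polar
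divisor is a general divisor of degree $d$.

If $f$ is not birational and $\alpha\in J$, the polar divisor of $x_\alpha$ is a
pullback under one of the finitely many maps of degree $\geq2$ through which the
other coordinate factors. A general divisor is not of this form.
\end{proof}

\subsection{A normal form}

Let $\alpha\in J$ and drop the index. The functions $x$ and $x\circ\iota$ are the
roots of $uX^2-2sX+w$, where $u,s,w$ are binary forms of degree $d$ with no common
zero. If $F$ is the branch form of $\pi$, then
\begin{equation}\label{eq:normal}
x=\frac{s-\delta}{u},\qquad \delta^2=s^2-uw=Fv^2,\qquad \deg v=d-g-1 .
\end{equation}
With $\psi=\delta/s$ and $\xi=s/u$ we have $x=\xi(1-\psi)$ and
$\psi\circ\iota=-\psi$. For $\alpha\notin J$ we write $x=\xi=w/u$, with forms of
degree $d/2$.

\begin{lemma}\label{lem:smooth}
Let $s,u,w$ be sections without common zero of a line bundle $\mathcal L$ on a
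connected nodal curve of genus zero. The differential at $(s,u,w)$ of the map
$H^0(\mathcal L)^{\oplus3}\to H^0(\mathcal L^2)$, $(s,u,w)\mapsto s^2-uw$, is
surjective.
\end{lemma}
\begin{proof}
It is induced by the surjection $(2s,-w,-u):\mathcal L^{\oplus3}\to\mathcal L^2$.
By the Koszul complex the kernel is a quotient of $\OO^{\oplus3}$, so its $H^1$
vanishes.
\end{proof}

\subsection{The enumerative problem}\label{sec:problem}

Fix $J,d_1,d_2,g$ as in Lemma \ref{lem:dim}, and $k,l\geq0$ with $k+3l=r_J$. A
\emph{marked map} is a map of type $J$ with points $t_1,\dots,t_{k+l}\in C$. Put
$$ev=\big(f(t_1),\dots,f(t_{k+l}),f(\iota t_{k+1}),\dots,f(\iota t_{k+l})\big)
\in Q^{k+2l}.$$
Source and target of $ev$ both have dimension $2k+4l$.

Call a marked map \emph{simple} if the roots of $F$, the roots of all the forms
$v,s,u,w$ for $\alpha=1,2$, and the points $\pi(t_i)$ are pairwise distinct, all
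roots having multiplicity one. By Lemma \ref{lem:smooth} the simple marked maps
form a smooth variety. They are dense among all marked maps: the same lemma
lets us move the roots of $F$ and $v$ freely, and Bertini's theorem applies to
$s,u,w$ after a general change of the coordinate $x_\alpha$.

Hence there is a dense open set $\mathcal V\subseteq Q^{k+2l}$ with the following
properties:
\begin{itemize}
\item every marked map of type $J$, genus $g$ and bidegree at most $(d_1,d_2)$
with $ev\in\mathcal V$ has bidegree $(d_1,d_2)$ and is simple;
\item such a map is birational, and the components of $ev$ are smooth points of
its image;
\item $ev$ is finite and \'etale over $\mathcal V$ (its fibers may be empty).
\end{itemize}

\begin{definition}
$E^l_J((d_1,d_2),g)$ is the degree of $ev$. It is the number of hyperelliptic
curves of type $J$ through $k$ general points and $l$ general conjugate pairs,
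each counted once. We write $E^l$ for $E^l_{\{1,2\}}$, and set it equal to zero
if $g\geq\min(d_1,d_2)$.
\end{definition}

\noindent
For $g\ge2$, the number $E^0_J$ is the degree of the corresponding subvariety of
the linear system on $Q$.

\section{Gromov--Witten invariants of $\h$}

We recall some facts from \cite[\S1]{Po}. Let $\Delta\subset\h$ be the divisor of
non-reduced subschemes and $\Sigma_\alpha\cong\PP^1\times\PP^2$ the divisor of
subschemes lying in a fiber of $x_\alpha$. Then $\h$ is a blowup of the
Grassmannian $\mathbf G$ of lines in $\PP^3$, with disjoint exceptional divisors
$\Sigma_1,\Sigma_2$. We put $\Sigma=\Sigma_1\cup\Sigma_2$. The class $T_4$ is
represented by $\Gamma(p)=\{Z:p\in Z\}$.

We write $[d_1,d_2;c]$ for the curve class called $(d_2,d_1,c)$ in \cite{Po}.
Here $(d_1,d_2)$ is the bidegree of the associated double cover and $c$ is the
degree in $\mathbf G$. The intersection numbers of this class with
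$\Sigma_1,\Sigma_2,\Delta$ are
$$c-d_2,\qquad c-d_1,\qquad 2(d_1+d_2-c).$$
So an irreducible curve not contained in $\Sigma$ has $c\ge\max(d_1,d_2)$.

\subsection{Two invariants which are not enumerative}

\begin{proposition}\label{prop:counter}
We have $\langle T_4^{13}\rangle_{[2,4;2]}=-1$ and
$\langle T_{13}T_4^{12}\rangle_{[3,4;3]}>0$. Both statements contradict
\eqref{eq:old}.
\end{proposition}
\begin{proof}
The right side of \eqref{eq:old} is never negative. In the second case it is
zero, since a hyperelliptic curve of genus $\ge3$ has no function of degree $3$.

A genus zero stable map to $\h$ gives a double cover of its domain, mapping to
$Q$. Let $D$ be the image cycle. An integral curve of bidegree $(i,j)$ and
geometric genus $\gamma$ passes through at most $2i+2j+\gamma-1$ general points.
If the double cover is connected, $D$ contains all the assigned points. If it is
disconnected, all components of $D$ are rational and $D$ contains all but at most
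one of them.

\smallskip
\emph{The first invariant.} By the above bound, $D$ lies in the pencil through
the $13$ points, and all members of this pencil are integral of geometric genus
$\ge2$. Their hyperelliptic involution is unique, so it is the one defined by
$x_1$. Hence the stable map is the graph in $\Sigma_1=\PP^1\times\PP^2$ of a map
of degree $4$. This graph has class $[2,4;2]$, so there are no other components.

The normal bundle of $\Sigma_1$ is $\OO(2,-1)$, of degree $-2$ on a graph. So the
graphs form a smooth open part of the moduli space, isomorphic to an open subset
of $\PP^{14}$. On the universal curve the normal bundle becomes
$\OO_{\PP^1}(-2)\boxtimes\OO(-1)$, and the obstruction bundle is $\OO(-1)$. Each
$\Gamma(p)$ imposes a linear condition. The invariant is the degree of $\OO(-1)$
on the pencil.

\smallskip
\emph{The second invariant.} Let $p_1,\dots,p_{12}$ and $\{q,q'\}$ be the
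conditions. Let $B_0$ be a non-contracted component of the domain passing through
$\{q,q'\}$. It does not map into $\Sigma\cup\Delta$, so its bidegree is nonzero.
If $D$ were integral, $B_0$ would have bidegree $(3,4)$ and hence $c\ge4$. So $D$
is not integral.

The bound now shows that the double cover is connected and that $D$ has a
component $D_1$ of geometric genus $\ge2$. It has multiplicity one, so it is
birational to the double cover of a component $B_1$. There are four possible
bidegrees for $D_1$.

$(3,2)$: $D$ passes through at most $11+2<14$ points.

$(3,3)$: $D_1$ has genus $2$ and type $\{1,2\}$ by Lemma \ref{lem:dim}. Then $B_1$
has $c\geq3$, so $B_1=B_0$. Thus $D_1$ contains at most $10$ of the $p_i$, and the
remaining line contains at most one.

$(2,3)$: $B_1$ maps into $\Sigma_1$ with class $[2,3;2]$. The rest of $D$ passes
through three points, so it is integral and $B_0$ has class $[1,1;1]$. There are
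no other non-contracted components. Since $B_0\cdot\Sigma_1=0$, this contradicts
connectedness.

$(2,4)$: $B_1$ maps into $\Sigma_1$ with class $[2,4;2]$, and $B_0$ has class
$[1,0;1]$. Up to exchanging $q$ and $q'$, the curve $B_0$ consists of the pairs
$\{q,y\}$ with $x_2(y)=x_2(q')$. It meets $\Sigma_1$ in one point, which is a
general point of $\Sigma_1$. This point and the $p_i$ impose $14$ linear
conditions. They determine a unique curve $D_1$, which is smooth, because any
general curve of bidegree $(2,4)$ arises from such data.

Thus exactly two stable maps satisfy the conditions. An isolated solution of a
problem of expected dimension zero contributes its length, which is positive.
\end{proof}

\begin{rem}
Theorem 4.6 of \cite{Po}, from which \eqref{eq:old} is deduced, excludes curves in
$\Sigma$. Step 3 of its proof treats the rulings through the $p_i$ as general
points of $\mathbf G$, but those of each family lie on a fixed conic. In fact, if
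$d_1$ is even and $d_2\ge d_1+2$, the curves of type $\{2\}$ and genus $d_2-1$
move in dimension $d_1+3d_2>2d_1+2d_2+1$. The second example shows that the
problem persists in reducible curves after these families have been excluded
from the count.
\end{rem}

\subsection{Logarithmic invariants}

Let $g<\min(d_1,d_2)$. Consider genus zero logarithmic stable maps \cite{GS} to
$(\h,\Delta+\Sigma)$ of class $[d_1,d_2;d_1+d_2-g-1]$. We prescribe $2g+2$ simple
contacts with $\Delta$, $d_\alpha-g-1$ simple contacts with $\Sigma_\alpha$, and
$k+l$ interior markings which carry the insertions.

\begin{proposition}\label{prop:log}
For $k+3l=2d_1+2d_2+1$,
$$\langle T_{13}^l\,T_4^k\rangle^{\log}
=(2g+2)!\,(d_1-g-1)!\,(d_2-g-1)!\;E^l((d_1,d_2),g).$$
\end{proposition}
\begin{proof}
Give $\mathrm{Sym}^2\PP^1=\PP^2$ the discriminant conic as boundary. Its
logarithmic tangent bundle is generated by $\mathfrak{sl}_2$. For a pair
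$\{(x_1,x_2),(x_1',x_2')\}$, local coordinates on $\h$ are
$$x_1+x_1',\qquad x_2+x_2',\qquad y=(x_1-x_1')^2,\qquad
z=\frac{x_2-x_2'}{x_1-x_1'}.$$
The boundary is $yz=0$ and the two discriminants are $y$ and $yz^2$. So
$\h\to\PP^2\times\PP^2$ is log \'etale, and the logarithmic tangent bundle of $\h$
is globally generated.

The genus zero moduli space is therefore log smooth of the expected dimension,
and its virtual class is its fundamental class. Maps from $\PP^1$ transverse to
the boundary are dense in it. They correspond to maps of type $\{1,2\}$ with
$Fv_1v_2$ square free, together with orderings of the roots of $F,v_1,v_2$.

Pull back the universal double cover of $\h$ at each interior marking. We get a
finite flat cover of the moduli space which maps to $Q^{k+2l}$, and the invariant
is the degree of this map. The degree can be computed on the dense open set of
simple marked maps.
\end{proof}

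\section{Tropical functions}

\subsection{The fan}

Keep the data of \S\ref{sec:problem}. We take disjoint sets of labels, one label
for each of the distinguished points of a simple marked map:
\begin{itemize}
\item $W$ with $2g+2$ elements, for the roots of $F$, and
$X=\{t_1,\dots,t_{k+l}\}$;
\item for $\alpha\in J$, a set $V_\alpha$ with $d_\alpha-g-1$ elements and sets
$S_\alpha,P_\alpha,N_\alpha$ with $d_\alpha$ elements each, for the roots of
$v,s,u,w$;
\item for $\alpha\notin J$, sets $P_\alpha,N_\alpha$ with $d_\alpha/2$ elements
each, for the roots of $u,w$.
\end{itemize}
Let $n$ be the total number of labels. For $\alpha\in J$ put
$R_\alpha=P_\alpha\cup N_\alpha$, and let $L=X\cup\bigcup_{\alpha\in J}R_\alpha$.

Let $M$ parametrize $n$ distinct labelled points of $\PP^1$, up to projective
equivalence, together with rational functions $A_\alpha$ ($\alpha\in J$) and
$\xi_1,\xi_2$ such that
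$$\operatorname{div}A_\alpha=W+2V_\alpha-2S_\alpha,\qquad
\operatorname{div}\xi_\alpha=\begin{cases}S_\alpha-P_\alpha&\alpha\in J,\\
N_\alpha-P_\alpha&\alpha\notin J.\end{cases}$$
The function $A_\alpha$ stands for $\psi_\alpha^2$. Evaluation at $t_1$ identifies
$M$ with $M_{0,n}\times\mathbb G_m^{|J|+2}$. Its tropicalization is the fan
$$\TT=M_{0,n}^{\mathrm{trop}}\times\mathbb R^{|J|+2},$$
with all weights one \cite{GKM}.

A point of $\TT$ is a metric tree $\Lambda$ with $n$ labelled legs, together with
harmonic piecewise linear functions $a_\alpha=\frac12\val A_\alpha$ and
$b_\alpha=\val\xi_\alpha$. Their outgoing slopes on the legs are the coefficients
of $\frac12\operatorname{div}A_\alpha$ and $\operatorname{div}\xi_\alpha$. The
integral coordinates on $\mathbb R^{|J|+2}$ are $2a_\alpha(t_1)$ and
$b_\alpha(t_1)$. For $p\in L$ the function $a_\alpha$ is constant on the leg $p$.
Its value $a_\alpha(p)$ is a linear function on the ambient space of $\TT$.

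We recall the intersection product of \cite{AR}. Let $Y$ be a balanced unimodular
fan and $\varphi$ a function linear on its cones. Then $\varphi\cdot Y$ gives a
cone $\tau$ of codimension one the weight
$$\sum_{\sigma\supset\tau}\mathrm{wt}(\sigma)\varphi(e_\sigma)
-\varphi\big|_\tau\Big(\sum_{\sigma\supset\tau}\mathrm{wt}(\sigma)e_\sigma\Big),$$
where $e_\sigma$ generates the ray of $\sigma$ not in $\tau$. After $\dim Y$ such
products only a weight on the origin remains. It is called the degree.

\subsection{The function $\beta$}

Fix $\alpha\in J$ and drop the index. Let $K\subset\Lambda$ be the finite nonempty
set of points where $a$ vanishes but is not locally constant. The connected
components of $\Lambda-K$ are called \emph{cells}. On each cell $a$ is positive,
negative or identically zero.

For points $y,\zeta\in\Lambda$ and distinct legs $p,q$, let
$\langle y\,p\,|\,\zeta\,q\rangle$ be the length of the common part of the paths
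$y\to p$ and $\zeta\to q$. It is counted negatively if their orientations are
opposite.

\begin{definition}
For $U\subseteq R$ and $p\in(R\cup X)-U$, put
$$\beta(U;p)=\min_{\zeta:U\to K}\ \max_{y\in K}\ \sum_{q\in U}
\langle y\,p\,|\,\zeta(q)\,q\rangle,\qquad
\nu(U;p)=\min(0,a(p))+\beta(U;p).$$
\end{definition}

The set $K$ is the support of the Laplacian of $\max(0,a)$, whose masses are all
at least $\frac12$. So $K$ varies continuously with the point of $\TT$, and
$\beta,\nu$ are continuous piecewise linear functions on $\TT$.

Let $\Omega$ be the cell containing the leg $p$, and $U_\Omega$ the set of legs of
$U$ in $\Omega$. Call a piecewise linear function
$\varphi:\overline\Omega\to[0,\infty)$ \emph{admissible} if:
\begin{itemize}
\item its slopes are integers;
\item it is superharmonic on $\Omega$, i.e.\ the outgoing slopes at each point
have sum $\le0$;
\item its slope at the end of each leg of $U_\Omega$ is at least $1$.
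\end{itemize}
Write $\varphi(p)$ for its limit along $p$. Let $g_{\zeta,q}$ be the function
which vanishes at $\zeta$, has slope $1$ along the path $\zeta\to q$, and is
locally constant elsewhere.

\begin{lemma}\label{lem:beta}
$\beta(U;p)$ is the minimum of $\varphi(p)$ over all admissible $\varphi$. The
minimum is attained by a function
$\mathrm{const}+\sum_{q\in U_\Omega}g_{\zeta(q),q}$ with
$\zeta(q)\in\partial\Omega$. In particular $\beta(U;p)$ depends only on
$U_\Omega$, and vanishes if $U_\Omega=\emptyset$.

If an admissible $\varphi_0$ is harmonic, vanishes on $\partial\Omega$, and has
slope $1$ on the legs of $U_\Omega$ and $0$ on the other legs, then
$\varphi_0(p)=\beta(U;p)$.
\end{lemma}
\begin{proof}
We have $\langle y\,p\,|\,\zeta\,q\rangle=g_{\zeta,q}(p)-g_{\zeta,q}(y)$. Given
$\zeta:U\to K$, subtract from $\sum_q g_{\zeta(q),q}$ its minimum on $K$. The result
is admissible by the minimum principle, and its value at $p$ is the maximum in the
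definition of $\beta$. So $\beta\geq\inf\varphi(p)$.

Conversely let $\varphi$ be admissible with $\varphi(p)<\infty$. Subdivide
$\overline\Omega$ so that $\varphi$ is linear on the edges, and orient them away
from the end of $p$. Let $\varphi_e$ be the slope on $e$, and $n_e$ the number of
legs of $U_\Omega$ reached through $e$. Starting with $m_e=0$ on the first edge,
choose integers
$$\min(\varphi_e,n_e)\le m_e\le n_e\qquad\text{with}\qquad m_e=\sum m_{e'},$$
the sum being over the edges $e'$ which follow $e$. This is possible because
$$\sum\min(\varphi_{e'},n_{e'})\le\min(\varphi_e,n_e)\le m_e\le n_e=\sum n_{e'}.$$

Let $G$ have slopes $m_e$ and $G(p)=\varphi(p)$. It is harmonic. It has slope $1$
on the legs of $U_\Omega$, slope $0$ on the other legs, and slope $\le0$ on the
edges ending in $\partial\Omega$. So it has the form in the statement. Along a
path from $p$ we have $m_e\ge\varphi_e$ until the first edge with $m_e=n_e$, and
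from there on $m_e=n_e\ge0$. Hence $G\ge0$.

For $q\in U-U_\Omega$ let $\zeta(q)$ be the point where the path from $p$ to $q$
leaves $\Omega$. Then $g_{\zeta(q),q}$ is nonnegative and vanishes on
$\overline\Omega$. The minimum of $\sum_{q\in U} g_{\zeta(q),q}$ on $K$ is
attained on $\partial\Omega$, and so $\beta\le G(p)=\varphi(p)$.

The last statement is the minimum principle for $\varphi-\varphi_0$.
\end{proof}

\section{Enumerative applications}

\subsection{Enumerative results}

Let $\eps:L\to\{+,-\}$ be a choice of signs. For $\alpha\in J$ order the set
$R_\alpha=\{p_1,\dots,p_{2d_\alpha}\}$. For $1\le j\le 2d_\alpha$ and $t\in X$,
define the following functions on $\TT$:
\begin{equation}\label{eq:functions}
\begin{aligned}
\theta^\eps_{\alpha,j}&=-\nu_\alpha\big(\{p_i: i<j,\ \eps(p_i)=\eps(p_j)\};\,p_j\big),\\
\eta^{\eps,\pm}_{\alpha,t}&=\max\Big(0,\,-b_\alpha(t)-
\nu_\alpha\big(\{p\in R_\alpha:\eps(p)=\pm\eps(t)\};\,t\big)\Big).
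\end{aligned}
\end{equation}
For $\alpha\notin J$ put $\eta^{\eps,\pm}_{\alpha,t}=\max(0,-b_\alpha(t))$. The
product
$$\Phi^\eps=\prod_{\alpha\in J}\prod_{j=1}^{2d_\alpha}\theta^\eps_{\alpha,j}\cdot
\prod_{\alpha=1}^2\Big(\prod_{i=1}^{k+l}\eta^{\eps,+}_{\alpha,t_i}
\prod_{i=k+1}^{k+l}\eta^{\eps,-}_{\alpha,t_i}\Big)$$
has exactly $\dim\TT$ factors. The number of labellings of a simple marked map is
$$\Pi=(2g+2)!\prod_{\alpha\in J}(d_\alpha-g-1)!\,(d_\alpha!)^3
\prod_{\alpha\notin J}\big((d_\alpha/2)!\big)^2 .$$

\begin{theorem}\label{main}
Let $J,d_1,d_2,g$ satisfy the conditions of Lemma \ref{lem:dim}, and let
$k+3l=r_J$. Then
$$E^l_J((d_1,d_2),g)=\frac{2^{|J|-1}}{\Pi}\sum_{\eps:L\to\{+,-\}}
\deg\big(\Phi^\eps\cdot\TT\big).$$
\end{theorem}

\noindent The proof is given in \S\ref{sec:proof}.

\begin{theorem}\label{thm:positive}
Let $k,l\geq0$ and $k+3l=2d_1+2d_2+1$. Then $E^l((d_1,d_2),g)>0$ if and only if
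$$g<\min(d_1,d_2)\qquad\text{and}\qquad 2-g\le l\le2\min(d_1,d_2)+g.$$
\end{theorem}

\begin{rem}
Theorem \ref{main} is a finite combinatorial formula. The weights in it have both
signs and the fan is large, so we do not claim that it is an efficient algorithm.
We have not found a recursion of Kontsevich type for these numbers, nor an
extension to other del Pezzo surfaces.
\end{rem}

\subsection{Proof of Theorem \ref{thm:positive}}

Normal bundles of rational curves in Grassmannians are studied in \cite{CLV}. We
prove the case we need by using monomial curves, as in \cite{CR}.

\begin{lemma}\label{lem:balanced}
The normal bundle $\mathcal N$ of a general rational curve of degree $c\geq1$ in
the quadric $\mathbf G\subset\PP^5$ is balanced, i.e.\ the degrees of its summands
differ by at most one.
\end{lemma}
\begin{proof}
These curves form an irreducible family, so one example in each degree suffices.
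Let $c\ge5$, $b=\lfloor(c+2)/3\rfloor$ and
$(e_0,\dots,e_5)=(0,1,b,c-b,c-1,c)$. The curve $X_i=y^{e_i}z^{c-e_i}$ lies on the
quadric $\kappa_0X_0X_5+\kappa_1X_1X_4+\kappa_2X_2X_3=0$, where the $\kappa_i$ are
general with sum zero.

Each triple of consecutive columns of the Jacobian matrix of the curve satisfies
a monomial relation, of degree $e_{i+1}-e_{i-1}$ for $i=1,\dots,4$. These
relations are independent and their degrees add up to $2c-2$. So they split the
conormal bundle in $\PP^5$. In this basis the gradient of the quadric has
coordinates
$$(m_1,\dots,m_4)=(y^{c-b},\,y^bz,\,yz^b,\,z^{c-b}),$$
up to constants. The constants are nonzero multiples of $\kappa_0$ and
$b\kappa_0+(b-1)\kappa_1$, hence nonzero. Thus $\mathcal N(i-2c)$ is the kernel of
$\bigoplus_j\OO(i-\deg m_j)\to\OO(i)$.

Comparing monomials, the map on sections is injective for $i\le\min(2b-1,c-b)$
and surjective for $i\ge\max(2b-1,c-b)$. In the latter range the source has no
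$H^1$. The two bounds differ by at most one, so each twist of $\mathcal N$ has
$H^0=0$ or $H^1=0$, as required.

For $c=4$ the same computation in a hyperplane section, with exponents
$0,\dots,4$, gives the monomials $y^2,yz,z^2$ and splitting type $(4,5,5)$. A
line, a plane section, and a twisted cubic on a quadric surface give $(0,1,1)$,
$(2,2,2)$ and $(3,3,4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The condition $g<\min(d_1,d_2)$ is necessary by Lemma \ref{lem:dim}. The curve,
the function $x_\alpha$ and $l$ points depend on $2d_\alpha+g+l$ parameters, and
$2l$ values of $x_\alpha$ are prescribed. Hence $l\le 2d_\alpha+g$. If $g+l<2$,
the involution of any solution could be deformed, so there are no solutions.

Now assume the inequalities. It is enough to show that the curves pass through
$l$ general conjugate pairs. Indeed, those which do then form a $k$-dimensional
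family. Since $g+l\ge2$, only finitely many of them have a given image, so the
family passes through $k$ further general points. For $l\le1$ the claim follows
from the action of $Aut(Q)$, so let $l\geq2$.

Let $D\subset C$ be the sum of $l$ general conjugate pairs and $\Xi_\alpha$ the
ramification divisor of $x_\alpha$. Since $H^1(f^*T_Q)=0$, the differential of the
evaluation at $D$ has the same cokernel as
$H^1(T_C(-D))^\iota\to H^1(f^*T_Q(-D))$. Its dual is
$$\mathcal K(\Xi_1,\Xi_2)=\big\{(\omega_1,\omega_2):\
\omega_\alpha\in H^0(K_C^2(D-\Xi_\alpha)),\
\omega_1+\omega_2\text{ is anti-invariant}\big\}.$$
We must show that this space vanishes for general $f$.

Put $c=g+1$ and first take general functions $x^0_1,x^0_2$ of degree $c$. They
correspond to a general rational curve of degree $c$ in $\mathbf G$. By Lemma
\ref{lem:balanced} the space $\mathcal K^0=\mathcal K(\Xi_1^0,\Xi_2^0)$ has
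dimension
$$h^1(\mathcal N(-l))=\max(0,3l-4c-1).$$
Let $\mathcal K^0_\alpha$ be the subspace where only $\omega_\alpha$ can be
nonzero. It is the analogous space for $x^0_\alpha$ alone, i.e.\ for a general
rational curve of degree $c$ in $\mathrm{Sym}^2\PP^1=\PP^2$. The normal bundle of
that curve is $\OO(3c-2)$, so $\dim\mathcal K^0_\alpha=\max(0,l-3c+1)$. With
$n_\alpha=d_\alpha-c$, our inequalities say
$$2n_\alpha\ge\dim\mathcal K^0_\alpha,\qquad 2n_1+2n_2\ge\dim\mathcal K^0 .$$

A general pencil of degree $d_\alpha$ specializes to $x^0_\alpha$ with $n_\alpha$
general base points. Then $\Xi_\alpha$ specializes to $\Xi^0_\alpha$ plus twice
these points. In characteristic zero, general double points impose independent
conditions on a linear series on a curve until it is exhausted.

Imposing the first $n_1$ double points on $\omega_1$ therefore leaves a subspace
of $\mathcal K^0$ of dimension
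$\max(\dim\mathcal K^0-2n_1,\dim\mathcal K^0_2)\le2n_2$, which meets
$\mathcal K^0_1$ trivially. The projection to $\omega_2$ is injective on this
subspace, so the other $n_2$ double points reduce it to zero. We conclude by
semicontinuity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

The labelled simple marked maps are cut out in a finite cover of $M$ by the
equations $\psi_\alpha(p)=1$, $p\in R_\alpha$. We extend these equations to a
compactification, as sections of the line bundles defined by the functions
$\theta$. We then show that no solution on the boundary evaluates into
$\mathcal V$.

\step{1}{The compactification.}
Choose a unimodular fan structure on $\TT$ which refines the one by combinatorial
type. We require the following on the relative interior of each cone:
\begin{itemize}
\item the sets $K_\alpha$ have constant combinatorial position in $\Lambda$;
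\item each $\beta_\alpha(U;p)$ is linear, and is computed by a fixed $\zeta$ as in
Lemma \ref{lem:beta};
\item each of $a_\alpha(p)$, $b_\alpha(t)$ and $b_\alpha(t)+\nu_\alpha(U;t)$ has
constant sign.
\end{itemize}
The fan defines a smooth compactification $B$ of $M$ with simple normal crossing
boundary \cite{Te}. A function $\varphi$ linear on the cones defines the
$\mathbb Q$-divisor $\sum_\rho\varphi(e_\rho)D_\rho$. The sections of
$\OO(\varphi)$ are the functions of valuation $\ge-\varphi$. Intersection numbers
of these divisors equal the tropical degrees \cite{Ka,Gro}.

Let $\tilde M\to M$ parametrize in addition the double cover $C$ branched over
$W$, square roots $\psi_\alpha$ of the $A_\alpha$ on $C$, and a point of $C$ over
each point of $L$. We give these lifts the same names as the labels. The cover is
obtained by extracting square roots of units, and it is Galois with group
$(\mathbb Z/2)^{|L|+|J|-1}$.

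Let $\tilde B$ be the normalization of $B$ in $\tilde M$. It is the coarse space
of an \'etale cover of the stack obtained from $B$ by taking square roots of the
boundary divisors. For $p\in L$, each $\psi_\alpha(p)$ is a morphism
$\tilde B\to\PP^1$.

An \emph{arc} at $o\in\tilde B$ is a map from the spectrum of a complete discrete
valuation ring, with center $o$ and generic point in $\tilde M$. By normality, a
rational function is regular at $o$ if and only if it has valuation $\ge0$ along
every arc at $o$. An arc gives a marked line over a valued field, which we extend
when needed. The tree of this line lies in the relative interior of the cone of
$o$. We regard $\Lambda$ as a skeleton of the Berkovich line \cite{BPR}, and write
$\equiv$ for equality of reductions.

Let $\Omega$ be a cell on which $a=0$, and $\Omega^{an}$ its inverse image under
the retraction to $\Lambda$. An analytic function of absolute value one on an open
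set has locally constant reduction. So $A$ has constant reduction on
$\Omega^{an}$, and $C$ splits over it into two \emph{sheets}, on which $\psi$ has
opposite constant reductions. At the points of $\partial\Omega$ the reduction of
$A$ is not constant, so $|1-\psi|=1$ there.

Let $h$ be a rational function on $C$ with $|h|\le1$ on a sheet, vanishing at
marked points $U$ of that sheet. Then $\val h$ is admissible, by the
Poincar\'e--Lelong formula. Hence for any other point $p\in R\cup X$ of the sheet
\begin{equation}\label{eq:bound}
\val h(p)\ge\beta(U;p).
\end{equation}

\step{2}{The sum over the signs.}
Define $\bar\theta^\eps,\bar\eta^\eps$ on the rays of $\TT$ by
\eqref{eq:functions}, except that $\beta(U;p)$ is replaced by $0$ on the rays where
$a(p)\ne0$. Extend them linearly to the cones. Define boundary
$\mathbb Q$-divisors $\tilde\theta,\tilde\eta$ on $\tilde B$ by the same rule,
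reading ``equal sign'' and ``opposite sign'' as ``same sheet'' and ``opposite
sheet'' at the boundary divisor in question. This makes sense because only the
legs in the cell of $p$ matter. Let $\bar\Phi^\eps$ and $\tilde\Phi$ be the
corresponding products. We claim that
\begin{equation}\label{eq:average}
\deg\tilde\Phi=2^{|J|-1}\sum_\eps\deg\bar\Phi^\eps
=2^{|J|-1}\sum_\eps\deg(\Phi^\eps\cdot\TT).
\end{equation}

Call an edge or leg \emph{odd} if it divides $W$ into two odd sets. The functions
$a_\alpha$ have non-integral slope on such an edge. So a cell with $a_\alpha=0$
contains no point of a closed odd edge.

Near a point of $B$, the marked line is obtained by plumbing a stable curve.
Remove the necks of the odd edges and the components adjacent to odd edges or
legs, keeping small discs around the points of $L$. The double cover is trivial
on each remaining piece, since each boundary circle encloses an even number of
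branch points. Name the two sheets over each piece $+$ and $-$. The points of
$\tilde M$ above a nearby point of $M$ then acquire sign vectors $\eps$, each of
which occurs $2^{|J|-1}$ times.

Two legs which share a cell with $a_\alpha=0$, at some point of the closed cone,
lie in the same piece. For the faces of the cone this uses the fact that no vertex
has exactly one odd edge or leg. Hence such legs are on the same sheet exactly
when their signs agree. Near the corresponding point of $\tilde B$ we get
$\tilde\theta=\bar\theta^\eps$ and $\tilde\eta=\bar\eta^\eps$.

It follows that the sum of the Galois translates of $\tilde\Phi$ is the pullback of
$2^{|J|-1}\sum_\eps\bar\Phi^\eps$, as a piecewise polynomial. Piecewise polynomials
map to rational Chow classes by a ring homomorphism compatible with pullback
\cite{MPS}. This gives the first equality in \eqref{eq:average}.

For the second, fix $\alpha\in J$ and let $Y_j$ be the subfan
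$a(p_1)=\dots=a(p_j)=0$. At a point of $Y_{j-1}$ with $a(p_j)\ne0$, the cell of
$p_j$ contains no earlier $p_i$, so the term $\beta$ vanishes. Thus
$\bar\theta^\eps_j=\theta^\eps_j$ on $Y_{j-1}$, and this function is locally linear
on $Y_{j-1}-Y_j$. By induction, intersecting with the first $j$ barred or unbarred
functions gives the same cycle, supported on $Y_j$. Likewise
$\bar\eta^\eps=\eta^\eps$ on $Y_{2d}$. This proves \eqref{eq:average}.

\step{3}{The equations.}
Fix $\alpha\in J$ and drop the index. We construct closed subschemes
$$\tilde B=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_{2d}.$$
Here $Z_j$ is the zero scheme of a section of $\OO(\tilde\theta_j)|_{Z_{j-1}}$, and
$\psi(p_1)=\dots=\psi(p_j)=1$ at each of its points.

Let $o\in Z_{j-1}$. Its cone lies in $Y_{j-1}$, so $\tilde\theta_j$ is given on it
by \eqref{eq:functions}. This divisor is Cartier at $o$, because the boundary
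points of a cell with $a=0$ are vertices of $\Lambda$.

Suppose $\psi(p_j)\ne1$ at $o$. Then no earlier $p_i$ lies on the same sheet as
$p_j$, so $\tilde\theta_j=\max(0,-a(p_j))$ near $o$. We take the section
$1-\psi(p_j)$, which generates $\OO(\tilde\theta_j)$ at $o$.

Suppose $\psi(p_j)=1$ at $o$. Along an arc at $o$, let $\mathcal S$ be the union of
the sheets containing $p_1,\dots,p_j$. Then $\psi\equiv1$ on $\mathcal S$, and there
is at most one of these sheets over each cell. Call a vector of $j$ rational
functions on $\tilde B$ \emph{bounded} if along every arc at $o$ it equals
$(h(p_1),\dots,h(p_j))$, for some function $h$ on $\mathcal S$ which is rational on
each sheet and has $|h|\le1$. The bounded vectors form a submodule of
$\OO_o^{\,j}$. It contains
$$\mathbf e=(1-\psi(p_1),\dots,1-\psi(p_j)).$$
By \eqref{eq:bound}, if the first $i-1$ entries of a bounded vector vanish, then
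its $i$-th entry lies in $\OO(\tilde\theta_i)$.

There is a bounded vector $\mathbf f_i$ whose first $i-1$ entries vanish and whose
$i$-th entry $f_{ii}$ generates $\OO(\tilde\theta_i)$. To see this, let $\Omega$ be
the cell of $p_i$. Take $\zeta$ as in Lemma \ref{lem:beta} for
$U=\{p_1,\dots,p_{i-1}\}$. Following decreasing values of $a$ from a point
$y\in\partial\Omega$, we reach a leg $s_y\in S$ beyond $y$. With $z$ a coordinate
on $\PP^1$, put
$$h_i=\lambda\prod_{q\in U_\Omega}\frac{z-q}{z-s_{\zeta(q)}}$$
on the sheet of $p_i$, and $h_i=0$ on the other sheets. Choose $\lambda$ so that
$h_i(p_i)$ is a local generator of $\OO(\tilde\theta_i)$. Then $\val h_i$ is the
minimizing function of Lemma \ref{lem:beta}, so $|h_i|\le1$. Let $\mathbf f_i$ be
the vector of values of $h_i$.

Hence $\mathbf f_1,\dots,\mathbf f_j$ is a triangular basis of the module of
bounded vectors. Write
$$\mathbf e=\sum_{i\le j} c_i\mathbf f_i,\qquad c_i\in\OO_o.$$
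By induction the ideal of $Z_{j-1}$ at $o$ is $(c_1,\dots,c_{j-1})$. We take the
section $c_jf_{jj}$. Its restriction to $Z_{j-1}$ does not depend on the triangular
basis.

These local sections glue. Consider first a nearby point where all the
$\psi(p_i)$ equal $1$. Its cone is a face of the cone of $o$. Since $K$ varies
continuously, each cell there is contained in a limit of cells at $o$. So the
$\mathbf f_i$ are still bounded and still form a triangular basis. At a nearby
point of $Z_{j-1}$ where $\psi(p_j)\ne1$, the last entry of
$\mathbf e=\sum c_i\mathbf f_i$ shows that $c_jf_{jj}=1-\psi(p_j)$ on $Z_{j-1}$.

\step{4}{The evaluation map.}
Let $t$ be one of the points $t_i$ or $\iota t_i$. Apply Step 3 once more, with
$p_{2d+1}=t$. This gives a section $\sigma_t$ of $\OO(-\nu_t)$ on $Z_{2d}$, where
$\nu_t=\nu(U;t)$ and $U$ consists of the points of $R$ on the sheet of $t$. We claim
that $\sigma_t$ vanishes nowhere.

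Fix an arc at $o\in Z_{2d}$. Let $\mathcal S$ be the union of the sheets containing
the points of $R$, together with the sheet of $t$ if $\psi(t)=1$ at $o$. On
$\mathcal S$ put
$$h=1-\psi-\sum_{i\le2d}c_ih_i .$$
Then $h$ vanishes at the $2d$ points of $R$. As all these $c_i$ vanish at $o$,
there is a real number $\gamma<1$ with $|h-(1-\psi)|\le\gamma$.

Since $|1-\psi|$ tends to $1$ at the boundary of $\mathcal S$, we have
$\val h=\val(1-\psi)$ near that boundary. So the two functions have the same
number of zeros on each sheet. But $1-\psi$ has only $2d$ zeros on $C$. Therefore
all of them lie in $\mathcal S$, and the zeros of $h$ are exactly the points of
$R$, with multiplicity one. By the last part of Lemma \ref{lem:beta},
$\val h(t)=\beta(U;t)$ if $t\in\mathcal S$. Since $h(t)=c_{2d+1}f_{2d+1,2d+1}$, the
function $c_{2d+1}$ is a unit at $o$. If $t\notin\mathcal S$ the claim is clear.
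Note also that every sheet of $\mathcal S$ contains a point of $R$: on any other we
would have $\val h=0$, although $h\equiv1-\psi\equiv0$.

Thus $\xi(t)\sigma_t$ generates $\OO(-b(t)-\nu_t)$ on $Z_{2d}$. As $b(t)+\nu_t$ does
not change sign on any cone, the sections $1$ and $\xi(t)\sigma_t$ generate the
corresponding line bundle $\OO(\tilde\eta)$. They define a morphism
$Z_{2d}\to\PP^1$. Extend $h$ by $1-\psi$ outside $\mathcal S$. Then the value of
this morphism at $o$ is the reduction of $\xi(t)h(t)$. For $\alpha\notin J$ we use
the morphism $\xi_\alpha(t)$ instead.

Let $Z$ be the intersection of the schemes $Z_{2d_\alpha}$ for $\alpha\in J$. We
have obtained a morphism $ev:Z\to Q^{k+2l}$. The class $\tilde\Phi$ is the
intersection product of the sections of Step 3 and the equations of a fiber of
$ev$.

\step{5}{If $o\in Z$ and $ev(o)\in\mathcal V$, then $o\in\tilde M$.}
Fix an arc at $o$ and an index $\alpha\in J$. Over the field of the arc choose forms
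with $\psi=\delta/s$ and $\xi=s/u$, and a form $w$ with roots $N$. We first show
that \eqref{eq:normal} holds approximately, and then correct it.

Identify $\mathcal S$ with its image in the Berkovich line, and put
$$\kappa=\frac{s^2-\delta^2}{uw},\qquad \kappa'=\kappa\,\frac{h}{1-\psi}.$$
By Step 4, $\kappa'$ has no zeros or poles on $\mathcal S$. The function $\kappa$
has none on the complement $\mathcal S'$ of the compact set
$\{y\in\mathcal S:|1-\psi(y)|\le\gamma\}$. On $\mathcal S\cap\mathcal S'$ we have
$|\kappa'/\kappa-1|<1$.

So $\log|\kappa|$ and $\log|\kappa'|$ glue to a harmonic function on the whole
line, which must be constant. Rescale $w$ so that it is zero. The reductions of
$\kappa$ and $\kappa'$ are then locally constant, and agree on the overlap. After
rescaling $w$ again,
\begin{equation}\label{eq:kappa}
\kappa\equiv1\ \text{ on }\mathcal S',\qquad \kappa'\equiv1\ \text{ on }\mathcal S.
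\end{equation}

Put $\rho=s^2-\delta^2-uw$. By \eqref{eq:kappa} the ratio
$|\rho|/\max(|s|,|\delta|)^2$ is less than $1$ on the finite set $K$. Its logarithm
is subharmonic outside $K$. Hence
\begin{equation}\label{eq:error}
\sup\frac{|\rho|}{\max(|s|,|\delta|)^2}<1 .
\end{equation}
In particular $|\delta|\le m:=\max(|s|,|u|,|w|)$ everywhere.

Choose a semistable model of the line on which $(s:u:w)$ extends to a morphism to
$\PP^2$, and let $\mathcal L$ be the pullback of $\OO(1)$. Then $\delta^2$ is a
section of $\mathcal L^2$, and $\rho$ vanishes on the special fiber. Both
$\mathcal L$ and $\mathcal L^2$ have no $H^1$ on that fiber. By Lemma
\ref{lem:smooth} and Hensel's lemma there are sections $\hat s,\hat u,\hat w$ of
$\mathcal L$, equal to $s,u,w$ on the special fiber, with
$$\hat s^2-\hat u\hat w=\delta^2 .$$
Then $\hat x=(\hat s-\delta)/\hat u$ is a non-invariant function of degree at most
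$d$ on the \emph{same} curve $C$.

We claim that $\hat x(t)$ and $\xi(t)h(t)$ have the same reduction in $\PP^1$, for
$t=t_i$ and $t=\iota t_i$. Evaluate at $t$ the matrices
$$\begin{pmatrix}\hat s-\delta&\hat w\\ \hat u&\hat s+\delta\end{pmatrix},\qquad
\begin{pmatrix}s-\delta&w\\ u&s+\delta\end{pmatrix},\qquad
\begin{pmatrix}sh&w\\ u&uw/(sh)\end{pmatrix}.$$
The first and the third have rank one, with images $\hat x(t)$ and $\xi(t)h(t)$.
The second has norm $m$, and differs from the first by less than $m$. So it
suffices to check that the third differs from the second by less than $m$.

If $t\in\mathcal S$, this follows from $|h-(1-\psi)|<1$ and
$uw/(sh)=(s+\delta)/\kappa'$, by \eqref{eq:kappa}. If $t\notin\mathcal S$, then
$sh=s-\delta$ has absolute value $\max(|s|,|\delta|)$. The last entries differ by
$\rho/(s-\delta)$, and \eqref{eq:error} applies. This proves the claim.

Do this for each $\alpha\in J$, and put $\hat x_\alpha=\xi_\alpha$ for
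$\alpha\notin J$. We obtain a marked map $(C,\iota,\hat x_1,\hat x_2,t_i)$ of type
$J$ over the valued field. Its bidegree is at most $(d_1,d_2)$, and its evaluation
reduces to $ev(o)\in\mathcal V$. By the choice of $\mathcal V$ it is simple of
bidegree $(d_1,d_2)$. Since $ev$ is finite over $\mathcal V$, it extends to a family
of simple marked maps over the valuation ring.

Use homogeneous coordinates on the line adapted to this family. After a common
rescaling, $\hat s,\hat u,\hat w$ are integral forms, whose reductions are the
normal form of the special fiber. Since $m=\max(|\hat s|,|\hat u|,|\hat w|)$, the
sections of $\mathcal L$ are exactly the integral forms. So $s,u,w$ have the same
reductions as $\hat s,\hat u,\hat w$. Therefore all $n$ labelled points have
distinct reductions, and all the $a_\alpha,b_\alpha$ vanish at the unique vertex of
$\Lambda$. The cone of $o$ is the origin, i.e.\ $o\in\tilde M$.

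\step{6}{Conclusion.}
On $\tilde M$ the $f_{ii}$ are units, so $Z\cap\tilde M$ is defined by the equations
$\psi_\alpha(p)=1$ for $p\in R_\alpha$. They say that $s^2-\delta^2=uw$ for a unique
form $w$ with roots $N_\alpha$, and they determine the lifts of the points of
$R_\alpha$. By \eqref{eq:normal}, $Z\cap\tilde M$ is thus the variety of labelled
simple marked maps, and $ev$ is the usual evaluation on it.

By Step 5, a fiber of $ev:Z\to Q^{k+2l}$ over a point of $\mathcal V$ lies in
$\tilde M$. It consists of $\Pi\cdot E^l_J((d_1,d_2),g)$ reduced points, cut out by
$\dim\tilde M$ equations in the smooth variety $\tilde M$. By Step 4 this number is
$\deg\tilde\Phi$. The theorem now follows from \eqref{eq:average}. \qed

\end{document}
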